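\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cc}{\operatorname{c}}
\newcommand{\scc}{\operatorname{sc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Proportionality of cores and self-conjugate cores]{On the proportionality of $t$-cores and self-conjugate $(2t-1)$-cores along arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the numbers of $t$-cores and of self-conjugate $(2t-1)$-cores are asymptotically proportional along some pair of arithmetic progressions if and only if $t$ is even or a square. This disproves the conjecture of Bringmann, Kane, and Males that only $t=4$ occurs. We also give a class number formula for self-conjugate $11$-cores. Under a mild condition on one progression, we rule out exact proportionality for all odd $t$ and all large even $t$. For $t=6$, an exact identity exists if and only if the analogue of Lehmer's conjecture fails for the newform of weight $4$ and level $6$.
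\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A partition is a \emph{$t$-core} if $t$ divides none of the hook lengths of its Ferrers--Young diagram, and it is \emph{self-conjugate} if this diagram is symmetric about its main diagonal. Write $\cc_t(n)$ for the number of $t$-cores of $n$, and $\scc_t(n)$ for the number of self-conjugate ones.

Ono and Sze \cite{OS} expressed $\cc_4$ in terms of Hurwitz class numbers. Ono and Raji \cite{OR} did the same for $\scc_7(n)$ with odd $n\not\equiv-2\pmod 7$, and Bringmann, Kane, and Males \cite{BKM} extended this to all $n$. A comparison of the formulas gives
\begin{equation}\label{eq:t4}
\cc_4(7n+2)=2\scc_7(8n+1)\qquad(n\not\equiv4\pmod 7).
\end{equation}
This appears in \cite{BKM} with a squarefreeness hypothesis, which the explicit two-to-one map of Males and Tripp \cite{MT} does not require. The generating functions of $\cc_t$ and $\scc_{2t-1}$ have the same weight for every $t$, but \eqref{eq:t4} was expected to be isolated.

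\begin{conjecture}[Conjecture 1.8 of \cite{BKM}]\label{conj}
If $t\neq4$, then $\cc_t$ and $\scc_{2t-1}$ never agree non-trivially up to integer multiples along arithmetic progressions, either exactly or asymptotically.
\end{conjecture}

Let $A_1,A_2\in\N$ and $B_1,B_2\in\N_0$. We call the progressions $A_1n+B_1$ and $A_2n+B_2$ \emph{asymptotically matched} if $\scc_{2t-1}(A_2n+B_2)\ne0$ for infinitely many $n$ and, for some $\kappa>0$,
\begin{equation}\label{eq:match}
\cc_t(A_1n+B_1)=(\kappa+o(1))\scc_{2t-1}(A_2n+B_2)\qquad(n\to\infty).
\end{equation}
They are \emph{exactly matched} if the term $o(1)$ can be omitted for all large $n$. Our main result decides for every $t$ whether \eqref{eq:match} can hold.

\begin{theorem}\label{thm:main}
Let $t\ge2$. Asymptotically matched progressions exist if and only if $t$ is even or a perfect square. For each such $t\geq6$ they can be chosen with $\kappa\in\N$ and with $O(n^{\frac{5-t}4})$ in place of $o(1)$.
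\end{theorem}

Hence Conjecture \ref{conj} fails for infinitely many $t$. For $t\ge6$, Propositions \ref{prop:nec} and \ref{prop:suff} also determine all asymptotically matched pairs, up to passing to subprogressions.

\begin{remark}
The partial result \cite[Lemma 5.4]{BKM} compares the asymptotics of Anderson \cite{An} and Alpoge \cite{Al}. Its proof requires two linear polynomials in $n$ to be equal, whereas they need only be proportional, so it does not cover general pairs of progressions. For $t=2$ there is the sparse identity $\cc_2(3n)=\scc_3(8n)$, which is missed in \cite{BKM}. We use none of the non-existence statements of that paper.
\end{remark}

For $t=6$ the relation again comes from class numbers. Let $H(2,D)$ be Cohen's generalized class number \cite{Co}, which equals $L(-1,\leg D\cdot)$ for a fundamental discriminant $D>0$. The following is a counterpart in weight $\frac52$ of the formula for $\scc_7$ in \cite[Theorem 1.3]{BKM}.

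\begin{theorem}\label{thm:sc11}
If $D\in\N$ satisfies $D\equiv1\pmod 8$ and $\leg D{11}=-1$, then
\[
\scc_{11}(11D-5)=-11H(2,D).
\]
\end{theorem}

With $q:=e^{2\pi i\tau}$ and $\eta$ the Dedekind eta-function, set
\begin{align*}
\xi(\tau)&:=\frac{\eta(\tau)^4\eta(3\tau)\eta(6\tau)}{\eta(2\tau)}=\sum_{M\equiv11\ (\mathrm{mod}\ 24)}b(M)q^{\frac M{24}},\\
\varphi(\tau)&:=\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2\eta(6\tau)^2=\sum_{n\ge1}a_\varphi(n)q^n.
\end{align*}
Here $\varphi$ is the newform of weight $4$ and level $6$.

\begin{corollary}\label{cor:6}
If $n\in\N_0$ and $\leg{n+1}{11}=1$, then
\[
\scc_{11}(792n+1150)=1320\cc_6(n)+132\,b(24n+35).
\]
In particular, $\scc_{11}(8712n+1150)\sim1320\cc_6(11n)$.
\end{corollary}

We next turn to exact identities. Let $\delta$ be the denominator of $\frac{t^2-1}{24}$. The \emph{content} $g$ of $A_1n+B_1$ is the greatest common divisor of the integers $\delta(A_1n+B_1+\frac{t^2-1}{24})$ for $n\in\N_0$. For example, $7n+2$ in \eqref{eq:t4} has content $7$.

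\begin{theorem}\label{thm:exact}
There is an effectively computable constant $t_0$ such that $A_1n+B_1$ is not exactly matched with any progression in either of the following cases.
\begin{enumerate}
\item $t\geq3$ is odd, and every prime factor of $g$ divides $t$.
\item $t\ge t_0$ is even, and $g$ is squarefree and coprime to $t$.
\end{enumerate}
\end{theorem}

One would like to show that exact identities occur only for $t\in\{2,4\}$. We do not prove this: Theorem \ref{thm:exact} omits finitely many even $t$ and restricts $g$. The next result shows that the unrestricted statement contains an analogue of Lehmer's open question \cite{Le} on Ramanujan's tau-function.

\begin{theorem}\label{thm:lehmer}
For $t=6$, exactly matched progressions exist if and only if $a_\varphi(n)=0$ for some $n\in\N$. There are none with $g$ cubefree.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:sc11} and Corollary \ref{cor:6} in Section \ref{sec:class}. Section \ref{sec:sieve} contains two lemmas needed for exact identities. They are applied to Theorem \ref{thm:exact} in Section \ref{sec:exact} and to Theorem \ref{thm:lehmer} in Section \ref{sec:lehmer}.

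\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout, $r:=2t-1$, $m:=t-1$, and $k:=\frac m2$. The letters $p$ and $\ell$ denote primes, and $a_f(N)$ is the coefficient of $q^N$ in $f$. For a pair of progressions we put
\[
N:=A_1n+B_1+\frac{t^2-1}{24},\qquad N':=A_2n+B_2+\frac{r^2-1}{24},\qquad s:=\frac{A_2}{A_1}.
\]
To \emph{refine} the pair is to restrict $n$ to a residue class.

\subsection{Generating functions}
Let $\mathcal L:=\{x\in\Z^t:\sum x_j=0\}$, a lattice of rank $m$ and determinant $t$. Put $\rho:=(j-\frac{t-1}2)_{0\le j<t}$ and $\rho':=(1,2,\dots,m)$. Garvan, Kim, and Stanton \cite{GKS} showed that
\begin{align*}
\cc_t(n)&=\#\left\{x\in\mathcal L:\tfrac t2|x|^2+\rho\cdot x=n\right\},\\
\scc_r(n)&=\#\left\{x\in\Z^m:r|x|^2+2\rho'\cdot x=n\right\},
\end{align*}
and that
\begin{align*}
F(\tau)&:=\sum_{n\geq0}\cc_t(n)q^{n+\frac{t^2-1}{24}}=\sum_{x\in\mathcal L}q^{\frac t2|x+\frac\rho t|^2}=\frac{\eta(t\tau)^t}{\eta(\tau)},\\
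G(\tau)&:=\sum_{n\geq0}\scc_r(n)q^{n+\frac{r^2-1}{24}}=\sum_{x\in\Z^m}q^{r|x+\frac{\rho'}r|^2}
=\frac{\eta(2\tau)^2\eta(r\tau)\eta(2r\tau)^{m-2}\eta(4r\tau)}{\eta(\tau)\eta(4\tau)}.
\end{align*}
Let $\delta':=\gcd(r,3)$. We use the criterion for eta-quotients in \cite[Theorem 1.64]{On}, after multiplying by $\sum_{n\in\Z}q^{n^2}$ if $k\notin\Z$. It shows that $F(\delta\tau)$ and $G(\delta'\tau)$ have weight $k$ and real character on $\Gamma_0(\delta t)$ and $\Gamma_0(4\delta'r)$, respectively. For even $t$, the characters of $F(72\tau)$ and $G(r\tau)$ are trivial.

Recall also that a non-degenerate quadratic form of rank $m$ and determinant $\Delta$ over $\mathbb F_p$, with $p$ odd, takes the value $N$ exactly
\begin{equation}\label{eq:count}
p^{m-1}+\begin{cases}
p^{\frac{m-1}2}\leg{(-1)^{(m-1)/2}\Delta N}p&\text{if $m$ is odd},\\[4pt]
p^{k-1}\leg{(-1)^k\Delta}p\left(p\mathbf 1_{p\mid N}-1\right)&\text{if $m$ is even}
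\end{cases}
\end{equation}
times. Up to squares, the determinants of $\frac t2|x|^2$ on $\mathcal L$ and of $r|x|^2$ on $\Z^m$ are
\begin{equation}\label{eq:det}
(\Delta,\Delta')=\begin{cases}(2,r)&\text{if $t$ is even},\\(t,1)&\text{if $t$ is odd}.\end{cases}
\end{equation}

\subsection{A necessary condition}
Call a pair of progressions \emph{admissible} if $N'=sN$ for all $n$ and, in addition, either $t$ is an odd square, or $t$ is even and $2rs$ is the square of a rational number.

\begin{proposition}\label{prop:nec}
For $t\geq2$, every asymptotically matched pair is admissible.
\end{proposition}

\begin{proof}
Let $p\nmid6trA_1A_2$. For $j$ modulo $p$, let $\nu_p(j)$ and $\nu'_p(j)$ count the solutions modulo $p$ of $\frac t2|x|^2\equiv N$ and $r|x|^2\equiv N'$, respectively, where $n=j$. Counting lattice points in ellipsoids and using the Chinese remainder theorem gives
\begin{align*}
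\sum_{\substack{n\le X\\n\equiv j\ (\mathrm{mod}\ p)}}\cc_t(A_1n+B_1)&=C\frac{\nu_p(j)}{p^m}X^k+o(X^k),\\
\sum_{\substack{n\le X\\n\equiv j\ (\mathrm{mod}\ p)}}\scc_r(A_2n+B_2)&=C'\frac{\nu'_p(j)}{p^m}X^k+o(X^k).
\end{align*}
The constants $C$ and $C'$ do not depend on $p$ or $j$. They are positive because the relevant congruences modulo $A_1$ and $A_2$ are solvable. Now \eqref{eq:match} gives $C\nu_p(j)=\kappa C'\nu'_p(j)$. Summing over $j$ yields $C=\kappa C'$, so $\nu_p(j)=\nu_p'(j)$ for all $j$.

By \eqref{eq:count}, the number $|\nu_p(j)-p^{m-1}|$ determines whether $p\mid N$. Hence the linear polynomials $N$ and $N'$ have the same root modulo every large prime, and so $N'=sN$. It then follows from \eqref{eq:count} and \eqref{eq:det} that $2rs$ (for even $t$) or $t$ (for odd $t$) is a square modulo every large prime. It is therefore a square in $\Q$.
\end{proof}

\subsection{The Eisenstein parts}
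Let $t\ge6$, and let $F_0$ and $G_0$ be the cuspidal parts of $F$ and $G$. We use Siegel's formula for lattice cosets (see \cite[Section 1]{Sh2}). For positive $N\in\frac{t^2-1}{24}+\Z$ and $N'\in\frac{r^2-1}{24}+\Z$, it states that the Eisenstein series $F-F_0$ and $G-G_0$ have coefficients
\begin{equation}\label{eq:siegel}
E(N)=\frac{(2\pi)^kN^{k-1}}{\Gamma(k)t^{t/2}}\prod_p\alpha_p(N),\qquad
E'(N')=\frac{\pi^kN'^{\,k-1}}{\Gamma(k)r^k}\prod_p\alpha'_p(N'),
\end{equation}
where $\alpha_p$ and $\alpha_p'$ are the local densities.

For $p\mid t$, the polynomial $\frac t2|x|^2+\rho\cdot x$ reduces modulo $p$ to a non-zero linear form, so $\alpha_p=1$ by Hensel's lemma. For $p\nmid t$, the factor $\alpha_p(N)$ is the density of $\frac t2|x|^2=N$ on $\mathcal L\otimes\Z_p$. Likewise $\alpha_p'=1$ for $p\mid r$, and otherwise $\alpha'_p(N')$ is the density of $r|x|^2=N'$. These forms represent every $p$-adic integer since $m\ge5$. So all the densities are positive rationals, and they are unchanged when the argument is multiplied by the square of a unit.

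For $p\nmid2t$ we have
\begin{equation}\label{eq:rec}
\alpha_p(N)=p^{1-m}\#\left\{x\not\equiv0\ (\mathrm{mod}\ p):\tfrac t2|x|^2\equiv N\ (\mathrm{mod}\ p)\right\}+p^{2-m}\alpha_p\!\left(\tfrac N{p^2}\right),
\end{equation}
where the last term is omitted if $p^2\nmid N$. Thus $\alpha_p(N)=1+O(p^{-2})$ uniformly in $N$. If $t$ is an odd square, then $4\mid k$ and $\mathcal L\otimes\Z_p$ is a sum of hyperbolic planes for every $p\nmid t$, including $p=2$. In that case
\begin{equation}\label{eq:hyp}
\alpha_p(N)=(1-p^{-k})\sum_{j=0}^{v_p(N)}p^{j(1-k)}\qquad(p\nmid t).
\end{equation}

Let $S$ be the set of primes dividing $6trA_1A_2$.

\begin{proposition}\label{prop:suff}
For $t\ge6$, every admissible pair has a refinement on which $E(N)=\kappa E'(N')$ with a positive rational constant $\kappa$. On this refinement, \eqref{eq:match} holds with $O(n^{\frac{5-t}4})$ in place of $o(1)$.
\end{proposition}

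\begin{proof}
For $p\notin S$, the forms $s\frac t2|x|^2$ and $r|x|^2$ are unimodular over $\Z_p$, and their determinants agree up to squares by \eqref{eq:det}. They are thus equivalent, and $\alpha_p(N)=\alpha_p'(sN)$. Refine the pair so that $N$ lies in a single coset of $(\Z_p^\times)^2$ for each $p\in S$. Then
\[
\frac{E(N)}{E'(sN)}=\frac s{t^{t/2}}\left(\frac{2r}s\right)^k\prod_{p\in S}\frac{\alpha_p(N)}{\alpha'_p(sN)}
\]
is constant, and it is rational by admissibility. Moreover $E(N)\asymp N^{k-1}$, while the coefficients of $F_0$ and $G_0$ are $O(N^{k/2})$ by Hecke's bound. Finally, $1-\frac k2=\frac{5-t}4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows from Proposition \ref{prop:nec}. For $t=2$, both $\cc_2(3n)$ and $\scc_3(8n)$ equal $1$ if $24n+1$ is a square and vanish otherwise. For $t=4$ we have \eqref{eq:t4}.

Let $t\ge6$ be even or a square. The numbers $2t^2\cdot\frac{t^2-1}{24}$ and $r\cdot\frac{r^2-1}{24}$ are integers, and $\gcd(2t^2,r)=1$. Hence there is a pair with
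\begin{equation}\label{eq:pair}
A_1=r,\qquad A_2=2t^2,\qquad 2t^2N=rN'.
\end{equation}
It is admissible, so Proposition \ref{prop:suff} applies.

It remains to make $\kappa$ integral. Let $d$ be its denominator, and choose $\ell\equiv1\pmod{24d\prod_{p\in S}p}$. For even $t$, refine the pair so that $v_\ell(N)=1$, and replace $N$ by $\ell^{2d-2}N$. For odd $t$, refine it so that $v_\ell(N)=0$, and replace $N$ by $\ell^{d-1}N$. In both cases $N'$ is left unchanged.

The class of $N$ modulo $\Z$ is preserved, so we obtain a new progression for $\cc_t$. The densities at primes other than $\ell$ do not change. By \eqref{eq:rec} and \eqref{eq:hyp}, $E(N)$ is multiplied by $\sum_{j<d}\ell^{j(m-2)}$ or by $\sum_{j<d}\ell^{j(k-1)}$, respectively. Both sums are divisible by $d$.
\end{proof}

\section{Proofs of Theorem \ref{thm:sc11} and Corollary \ref{cor:6}}\label{sec:class}

In this section $t=6$. We write $r_\Lambda(D)$ for the number of vectors $x$ in a lattice $\Lambda$ with $|x|^2=D$, and $r_5:=r_{\Z^5}$.

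\subsection{Self-conjugate $11$-cores}
We need the following facts from \cite{Ko}. The Kohnen plus space in $S_{5/2}(\Gamma_0(44))$ has a basis of eigenforms corresponding to the newforms in $S_4(\Gamma_0(11))$. If the newform has Fricke eigenvalue $w$, then the $D$-th coefficient of the eigenform vanishes whenever $\leg D{11}=-w$.

The two-dimensional space $S_4(\Gamma_0(11))$ equals $\eta(\tau)^2\eta(11\tau)^2M_2(\Gamma_0(11))$, and the Fricke involution acts as $-1$ on $M_2(\Gamma_0(11))$. Hence $w=1$ for both newforms.

\begin{proof}[Proof of Theorem \ref{thm:sc11}]
Let $\Lambda:=\{x\in\Z^5:\rho'\cdot x\equiv0\pmod{11}\}$ and $v:=(1,2,14,4,5)$. Then $v\equiv\rho'\pmod{11}$ and $|v|^2=2\cdot11^2$. The Kneser neighbour $\Lambda':=\Lambda+\Z\frac v{11}$ is integral and unimodular of rank $5$, hence isometric to $\Z^5$.

The number $\scc_{11}(11D-5)$ counts the vectors $y\equiv v\pmod{11}$ with $|y|^2=11^2D$. For $11\nmid a$, the vector $av$ is a signed permutation of $v$ modulo $11$, so each of these ten classes gives the same count. A vector $y=av+11x$ has $11^2\mid|y|^2$ exactly when $x\in\Lambda$. Thus the vectors $\frac y{11}$ are those of norm $D$ in $\Lambda'\setminus\Lambda$, and
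\begin{equation}\label{eq:neighbour}
10\scc_{11}(11D-5)=r_5(D)-r_\Lambda(D).
\end{equation}

For $x\in\Z^5$ put
\[
u(x):=\frac14\bigg(\sum_{i=1}^5(-1)^{x_1+\dots+x_5-x_i}-1\bigg).
\]
This equals $1,-1,0,0,-1,1$ when $x$ has $0,1,2,3,4,5$ odd coordinates, respectively. For $K\in\{\Z^5,\Lambda\}$ let $\Theta_K:=\sum_{x\in K}u(x)q^{|x|^2}$. It is a linear combination of the theta series of $K$ and of the intersections of $K$ with five copies of $D_4\oplus\Z$. So $\Theta_K$ has trivial character and level $4$ or $44$, respectively. By the values of $u$, it lies in the plus space, and its $D$-th coefficient is $-r_K(D)$ for $D\equiv1\pmod8$. The plus space of level $4$ is spanned by Cohen's Eisenstein series $\sum_DH(2,D)q^D$, which has constant term $\frac1{120}$. This recovers the classical formula
\begin{equation}\label{eq:r5}
r_5(D)=-120H(2,D)\qquad(D\equiv1\pmod8).
\end{equation}

Now assume also that $\leg D{11}=-1$. Then the cuspidal part of $\Theta_\Lambda$ does not contribute to the $D$-th coefficient. By Siegel's formula, $r_\Lambda(D)/r_5(D)$ is therefore the proportion of solutions of $|x|^2=D$ in $\mathbb F_{11}^5$ that lie in $v^\perp$. By \eqref{eq:count} there are $11^4-11^2$ solutions in all. Since $v^\perp/\langle v\rangle$ has rank $3$ and determinant $-1$, exactly $11(11^2-11)$ of them lie in $v^\perp$. The proportion is $\frac1{12}$, and the theorem follows from \eqref{eq:neighbour} and \eqref{eq:r5}.
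\end{proof}

\subsection{A formula for $6$-cores}
We use the Shimura correspondence \cite{Sh1,Ci} in the following form. For $\lambda\geq2$ and real $\chi$, every system of eigenvalues of the operators $T_{p^2}$ ($p\nmid4L$) on $S_{\lambda+1/2}(\Gamma_0(4L),\chi)$ is that of a newform of weight $2\lambda$, trivial character, and level dividing $2L$.

\begin{lemma}\label{lem:xi}
The form $\xi(24\tau)$ is an eigenform of $T_{p^2}$ for all $p\ge5$. Its system of eigenvalues is that of $\varphi$ or of $\varphi\otimes\leg{-3}\cdot$. Moreover $F_0=-\frac1{10}\xi$, and
\[
\cc_6(n)=-\frac1{120}H(2,72n+105)-\frac1{10}b(24n+35).
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of forms in $S_{5/2}(\Gamma_0(144),\leg{12}\cdot)$ supported on exponents congruent to $11$ modulo $24$. It contains $\xi(24\tau)$ and $F_0(24\tau)$, and it is stable under $T_{p^2}$ because $p^2\equiv1\pmod{24}$.

If $f(24\tau)\in V$, then $f/\xi$ is invariant under $\Gamma_0(6)\cap\Gamma^0(24)$ and under $\tau\mapsto\tau+1$, hence under $\Gamma_0(6)$. The orders of $\xi$ at the cusps $\infty,0,\frac12,\frac13$ of $\Gamma_0(6)$ are $\frac{11}{24},1,\frac38,\frac23$. As none exceeds $1$, the function $f/\xi$ has no poles and is constant. Thus $\dim V=1$, and $\xi(24\tau)$ is an eigenform.

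The Fricke involution of level $144$ and the substitution $q\mapsto-q$ commute with $T_{p^2}$. Applied in this order, they take $\xi(24\tau)$ to a non-zero multiple of
\[
\frac{\eta(2\tau)^4\eta(3\tau)\eta(6\tau)\eta(12\tau)}{\eta(\tau)\eta(4\tau)}\in S_{5/2}\left(\Gamma_0(36),\leg{12}\cdot\right).
\]
The newforms of weight $4$ and level dividing $18$ are $\varphi$, $\varphi\otimes\leg{-3}\cdot$, and $\eta(3\tau)^8$. The last has fifth coefficient $0$, whereas $b(11)=1$ and $b(275)=11$ give the eigenvalue $11\pm5$ for $T_{25}$. This proves the claim about the eigenvalues.

Let $D=72N$, so that $D\equiv33\pmod{72}$. The number $r_5(D)$ is given exactly by Siegel's formula. Its local densities are $\frac58$ at $2$, $\frac{80}{81}$ at $3$, and $\alpha_p(N)$ at $p\geq5$ by \eqref{eq:det}. Hence
\[
\frac{E(N)}{r_5(D)}=\frac{2^{5/2}}{6^3\cdot72^{3/2}}\cdot\frac85\cdot\frac{81}{80}=\frac1{14400},
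\]
and $E(N)=-\frac1{120}H(2,D)$ by \eqref{eq:r5}. Since $r_5(33)=1440$ and $F$ has no term $q^{11/24}$, we get $F_0=-\frac1{10}\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:6}]
The number $D=72n+105$ is congruent to $1$ modulo $8$ and to the non-residue $6(n+1)$ modulo $11$. Theorem \ref{thm:sc11} and Lemma \ref{lem:xi} give the identity. The asymptotic follows from $E(N)\asymp N^{3/2}$ and $b(M)=O(M^{5/4})$.
\end{proof}

\section{Restricting Fourier expansions to square classes}\label{sec:sieve}

For a compact open set $U\subset\Q_p$, put $P_Uf:=\sum_{N\in U}a_f(N)q^N$. This is a finite linear combination of rational translates of $f$. So $P_U$ preserves modularity on congruence subgroups, cusp forms, and Eisenstein series. Once a value $N_0$ of $N$ is fixed, we write $P_p:=P_{N_0(\Z_p^\times)^2}$.

The passage to square classes in the next lemma is familiar from the study of partition congruences (see \cite{Ra}).

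\begin{lemma}\label{lem:square}
Let $t\ge6$ and take an exactly matched pair. Then $a_{F_0}(N)=\kappa a_{G_0}(sN)$ along the progression. If $t$ is even, then for every value $N_0$ of $N$,
\begin{equation}\label{eq:sieved}
\Big(\prod_{p\in S}P_p\Big)\left(F_0(\tau)-\kappa G_0\left(\frac\tau s\right)\right)=0.
\end{equation}
\end{lemma}

\begin{proof}
The pair is admissible by Proposition \ref{prop:nec}. Choose an integer $L$, composed of primes in $S$, with $\delta\mid L$ and $\frac Ls\in\delta'\Z$. Put $f(\tau):=F(L\tau)-\kappa G(\frac{L\tau}s)$. Let $M$ be a high power of $\prod_{p\in S}p$, and let $f_c$ be the part of $f$ with exponents congruent to $c$ modulo $M$. The modular form $f_{LN_0}$ has positive weight and finitely many non-zero coefficients, so it vanishes. Taking cuspidal parts proves the first claim.

Let $t$ be even. Since $2rs$ is a square, the two terms of $f$ have the same character on some $\Gamma_0(L')$. For $\gamma=\left(\begin{smallmatrix}a&*\\ *&d\end{smallmatrix}\right)\in\Gamma_0(4L'M^2)$, the standard computation for twists \cite[Lemma 3.6]{Sh1} shows that $\gamma$ takes $f(\tau+\frac jM)$ to $f(\tau+\frac{d^2j}M)$, up to a non-zero factor independent of $j$. It therefore takes $f_c$ to a non-zero multiple of $f_{a^2c}$. So $f_{a^2LN_0}=0$ for all $a$ coprime to $M$. Summing over these classes and taking cuspidal parts gives \eqref{eq:sieved}.
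\end{proof}

For the rest of this section $t\geq6$ is even and $k=\lambda+\frac12$. Put $f^\natural(\tau):=\operatorname{Im}(\tau)^{k/2}|f(\tau)|$. Let $\|f\|^2$ be the hyperbolic mean of $(f^\natural)^2$ over a fundamental domain, which does not depend on the choice of group.

We use the adelic description of forms of half-integral weight (see \cite{Wa}). The metaplectic cover of $\SL_2(\Q_p)$ acts unitarily on the cusp forms of weight $k$ of all levels, and the actions at distinct primes commute. The element $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ multiplies $a_f(N)$ by $\psi_p(Nx)$, where $\psi_p$ is an additive character with kernel $\Z_p$. In particular, $P_U$ is an orthogonal projection coming from the action at $p$.

For odd $p$ the cover splits over $\SL_2(\Z_p)$. A form is \emph{unramified at $p$} if this group fixes it, and $\Tr_p$ denotes the projection onto such forms. Let $\mathcal S$ be the space of cusp forms $f$ such that $f(2L^2\tau)$ has trivial character on $\Gamma_0(L')$ for some $L$ and $L'$. It is an eigenspace of the compact diagonal torus, so it is stable under $P_p$ and $\Tr_p$. It contains $F_0$ and, for admissible pairs, $G_0(\frac\tau s)$.

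If $f\in\mathcal S$ is unramified at $p$, then $T_{p^2}f$ has coefficients
\begin{equation}\label{eq:hecke}
a_f(p^2N)+\varepsilon p^{\lambda-1}a_f(N)+p^{2\lambda-1}a_f\left(\tfrac N{p^2}\right),\qquad\varepsilon:=\leg{(-1)^\lambda2N}p.
\end{equation}
Define polynomials $Q_j$ by $\sum_jQ_j(T)X^j=(1-TX+p^{2\lambda-1}X^2)^{-1}$. For $v_p(N)\in\{0,1\}$, induction on $j$ gives
\begin{equation}\label{eq:powers}
a_f(p^{2j}N)=a_h(N),\qquad h:=\left(Q_j(T_{p^2})-\varepsilon p^{\lambda-1}Q_{j-1}(T_{p^2})\right)f.
\end{equation}

For unit square classes, the non-vanishing below is close to results of Bruinier \cite{Br}.

\begin{lemma}\label{lem:local}
Let $p$ be odd, let $0\ne f\in\mathcal S$ be unramified at $p$, and let $U=u(\Z_p^\times)^2$ with $v_p(u)\in\{0,1\}$. Then $P_Uf\ne0$. If $p\ge5$ and $v_p(u)=0$, then $\|P_Uf\|^2\ge\frac1{10}\|f\|^2$.
\end{lemma}

\begin{proof}
Eigenforms of $T_{p^2}$ with distinct eigenvalues generate orthogonal representations at $p$. So we may assume that $\|f\|=1$ and $T_{p^2}f=yp^{\lambda-\frac12}f$. By the Shimura correspondence and Deligne's bound, $y\in[-2,2]$.

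The measure $\mu(U):=\|P_Uf\|^2$ on $\Z_p$ has Fourier transform $\widehat\mu(x)=\langle\mathbf n(x)f,f\rangle$. Let $x\notin\Z_p$ and $a\in\Z_p^\times$. With the usual lifts of the lower unipotent, Weyl, and diagonal elements, and with the Hilbert symbol $(a,x)_p$, we have the Steinberg relations
\[
\mathbf n(x)=\mathbf n^-(x^{-1})\mathbf w(x)\mathbf n^-(x^{-1}),\qquad\mathbf w(ax)=(a,x)_p\,\mathbf h(a)\mathbf w(x).
\]
They give $\widehat\mu(ax)=(a,x)_p\widehat\mu(x)$. Taking $x=\frac1p$ shows that $\mu(p\Z_p)=\frac1p$. Taking $x=\frac1{p^2}$ shows that the two square classes of valuation $1$ have the same measure.

Write $T_{p^2}f=f_1+f_2+f_3$ according to the three terms of \eqref{eq:hecke}. These are sums over $p^2$, $p-1$, and $1$ of the $p^2+p$ cosets defining $T_{p^2}$. Every coset contributes equally to $\langle T_{p^2}f,f\rangle$. Hence $\langle f_2,f\rangle=\frac{p-1}{p^2+p}yp^{\lambda-\frac12}$, and the two unit square classes have measures
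\[
\frac{p-1}{2p}\left(1\pm\frac{y\sqrt p}{p+1}\right).
\]
These are positive, and they exceed $\frac1{10}$ for $p\ge5$.

Next, $f_2\perp f_3$, $\|f_2\|^2=p^{2\lambda-3}(p-1)$, and $\|f_3\|^2=p^{2\lambda-3}$. Therefore
\[
\mu(p^2\Z_p)=p^{-2k}\|f_1\|^2=p^{-2k}\left\|yp^{\lambda-\frac12}f-f_2-f_3\right\|^2=\frac{(p-1)y^2}{p^2(p+1)}+\frac1{p^3}.
\]
It follows that $\mu(p\Z_p^\times)=\frac{p-1}{p^3(p+1)}\left((p+1)^2-py^2\right)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Throughout this section we assume that the pair is exactly matched. Note that $\frac{\delta N}g$ runs through a reduced residue class.

\subsection{The case of odd $t$}
We show that the Eisenstein part of $F$ has a denominator that forms of level one cannot cancel. The same denominator lies behind the congruences of local origin in \cite{DF}.

\begin{proof}[Proof of Theorem \ref{thm:exact} (1)]
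By Proposition \ref{prop:nec}, $t\ge9$ is a square. Fix a value $N_0$ of $N$, put $M_0:=\delta N_0$, and let $M_0^*$ be the part of $M_0$ coprime to $t$. By \eqref{eq:siegel} and \eqref{eq:hyp},
\begin{equation}\label{eq:const}
\frac{\zeta(1-k)}2E(N_0)=\frac{u\,\sigma_{k-1}(M_0^*)}{\prod_{p\mid t}(p^k-1)}\qquad\text{with }u\in\Z\left[\tfrac1t\right]^\times.
\end{equation}

\emph{Step 1: reduction to level one.} For $j$ coprime to $tM_0$ we have $a_{F_0}(jN_0)=\sum_fc_fa_f(j)$. Here $f$ runs over the newforms of level dividing $\delta t$, and the $c_f$ are algebraic constants. There is a similar expansion of $a_{G_0}(jsN_0)$ in newforms of level dividing $4\delta'r$, which is coprime to $t$. By Lemma \ref{lem:square}, the two expansions are proportional for all $j\equiv1\pmod J$, where $J$ is sufficiently divisible.

Detect this congruence by Dirichlet characters. The coefficient sequences of distinct newforms are linearly independent on the integers coprime to $J$, so the proportionality holds separately for each class of newforms under twisting. Taking $j=1$, we find that $\sum c_f$ vanishes over every class containing no newform of level coprime to $t$.

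Suppose instead that a twist $f\otimes\chi_1\chi_2$ has level coprime to $t$, where $\chi_1$ is ramified only at primes dividing $t$ and $\chi_2$ only at other primes. Then the newform attached to $f\otimes\chi_1$ is unramified everywhere, so it has level one. Finally, any two of our forms $f$ in the same class differ by a character ramified only at primes dividing $t$.

Hence there are a power $J_0$ of $t$ and a form
\[
h=E(N_0)\bigg(\frac{\zeta(1-k)}2+\sum_{j\ge1}\sigma_{k-1}(j)q^j\bigg)+(\text{a cusp form})\in M_k(\SL_2(\Z)),
\]
with algebraic coefficients, such that
\begin{equation}\label{eq:integral}
a_h(j)=a_F(jN_0)\in\Z\qquad\text{for all }j\equiv1\pmod{J_0M_0}.
\end{equation}

If $t=9$, then $k=4$ and the cusp form vanishes, so $E(N_0)=3^{-7}\sigma_3(M_0)$ is an integer. Here $M_0\equiv1\pmod3$, so $g=1$ and we may take $M_0$ prime. Then $\sigma_3(M_0)\equiv2\pmod3$, a contradiction. From now on $k\ge12$.

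\emph{Step 2: $h$ is $\ell$-integral for every prime $\ell>k+1$ with $\ell\nmid tM_0$.} The $\ell$-adic Galois representations of the eigenforms of level one and the cyclotomic character are unramified outside $\ell$. The field they cut out is therefore linearly disjoint from the $J_0M_0$-th cyclotomic field. Let $j$ be coprime to $\ell$. By Chebotarev's theorem, we may replace the distinct prime factors of $j$ by distinct primes congruent to $1$ modulo $J_0M_0$, while changing $a_h(j)$ by an arbitrarily small $\ell$-adic amount. So \eqref{eq:integral} implies that $a_h(j)$ is $\ell$-integral.

If $h$ were not $\ell$-integral, a multiple of $h$ would thus reduce to a non-zero form modulo $\ell$ that is annihilated by $q\frac d{dq}$. This operator is injective on forms of level one modulo $\ell$ in weights $0<k<\ell-1$ (see \cite[Section 3]{SD}), which proves the claim.

\emph{Step 3: the choice of $\ell$ and $N_0$.} Since $t=2(k+1)-1$, we have $t^k\equiv1-2k(k+1)\not\equiv1\pmod{(k+1)^2}$. So some prime $p\mid t$ satisfies $p^k\not\equiv1\pmod{(k+1)^2}$. Feit \cite[Theorem A]{Fe} proved that for $p\ge3$ and $k>6$ there is a prime $\ell$ modulo which $p$ has order $k$, and for which $\ell>k+1$ or $\ell^2\mid p^k-1$. Our choice of $p$ excludes $\ell=k+1$. Hence $\ell\ge2k+1=t$, and $\ell\nmid t$ because $t$ is a square.

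The equation $x^{k-1}=-1$ has at most $\gcd(k-1,\ell-1)\le\frac{\ell-1}k$ solutions in $\mathbb F_\ell^\times$. Every element of $\mathbb F_\ell^\times$ is thus a product of two non-solutions. By Dirichlet's theorem, we may choose $M_0=gp_1p_2$ with distinct primes $p_i\nmid t\ell$ and $\ell\nmid1+p_i^{k-1}$. The hypothesis on $g$ gives $M_0^*=p_1p_2$. The constant term \eqref{eq:const} of $h$ is then not $\ell$-integral, contradicting Step 2.
\end{proof}

\subsection{The case of even $t$: reduction to bounded level}
Let $t\geq6$ be even, and let $g$ be squarefree and coprime to $t$. Let $R$ be the product of the primes $p\ge5$ dividing $t$, and let $\omega$ be their number. Choose $N_0$ with $v_p(\delta N_0)=v_p(g)$ for all $p\in S$, and put $P_R:=\prod_{p\mid R}P_p$.

\begin{lemma}\label{lem:bounded}
There is an absolute constant $L_0$, a power of $6$ divisible by $24$, such that $P_RF_0=P_Rh$ for some $h\in\mathcal S$ on $\Gamma(L_0)$. Moreover $\|h\|^2\le10^\omega\|F_0\|^2$.
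\end{lemma}

\begin{proof}
Let $S_0$ be the set of primes in $\{2,3\}$ dividing $t$, and let $S_1:=\{p\in S:p\nmid t\}$. Put $P^{(i)}:=\prod_{p\in S_i}P_p$. For the exponents $N$ of $F_0$, the integers $\delta N$ lie in one reduced class modulo $\delta$, so $P^{(0)}F_0=F_0$.

For $p\mid R$, the number $N_0$ is a $p$-adic unit and $v_p(s)=v_p(sN_0)$ is even and non-negative. Let $s_1$ be the part of $s$ coprime to $R$. By \eqref{eq:powers} and \eqref{eq:sieved},
\[
P_RP^{(1)}F_0=P_Rh_1,\qquad h_1:=\kappa P^{(1)}P^{(0)}G_1\left(\frac\tau{s_1}\right),
\]
where $G_1$ is the image of $G_0$ under a polynomial in the $T_{p^2}$ with $p\mid R$. The form $h_1$ is unramified outside $S_0\cup S_1$.

The level of $h_1$ at the primes in $S_0$ is bounded by an absolute constant. Indeed, the $S_0$-part of the level of $G_1(\delta'\tau)$ divides $4$. Apart from operations at other primes, $h_1(\delta\tau)$ is obtained from this form in two steps. First one applies operators $\sum a(N)q^N\mapsto\sum a(p^jN)q^N$ with $p\in S_0$, after which the $S_0$-part of the level divides $24$. Then one restricts to a residue class modulo $\delta$.

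Let $\Tr:=\prod_{p\in S_1}\Tr_p$, and consider $\Omega:=\Tr P^{(1)}$ on the forms in $\mathcal S$ that are unramified at all primes in $S_1$. Since $\langle\Omega f,f\rangle=\|P^{(1)}f\|^2$, repeated use of Lemma \ref{lem:local} shows that $\Omega$ is injective. It commutes with $P_R$ and preserves the level at the other primes. So it is bijective on the finite-dimensional space of forms in $\mathcal S$ on $\Gamma(L_0)$ that are unramified outside $S_0$.

Write $\Tr h_1=\Omega h$ with $h$ in that space. Then $\Omega(P_RF_0-P_Rh)=0$, which gives the first claim. Lemma \ref{lem:local} now yields $\|h\|^2\le10^\omega\|P_Rh\|^2\le10^\omega\|F_0\|^2$.
\end{proof}

\subsection{The case of even $t$: the cusp $0$}
For large $t$, the form $F_0$ is concentrated near the cusp $0$ more strongly than Lemma \ref{lem:bounded} allows. All implied constants below are absolute and effective. Put
\[
f^W(z):=(-i\sqrt t\,z)^{-k}f\left(-\frac1{tz}\right),\qquad\Phi:=t^{\frac{t+1}4}F_0,\qquad\epsilon:=t^22^{-\frac k2}.
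\]
Then $(f^W)^\natural(z)=f^\natural(-\frac1{tz})$. We also set
\[
Y:=\max_{y>0}y^{\frac k2}e^{-2\pi y}=\left(\frac k{4\pi e}\right)^{\frac k2},\qquad I:=\int_0^\infty y^{k-2}e^{-4\pi y}\,dy\asymp k^{-\frac32}Y^2.
\]

\begin{lemma}\label{lem:peak}
Let $y=\operatorname{Im}(z)\ge\frac{\sqrt3}2$.
\begin{enumerate}
\item If $t$ does not divide the upper left entry of $\gamma\in\SL_2(\Z)$, then $\Phi^\natural(\frac{\gamma z}t)\ll\epsilon Y$.
\item We have $y^{k/2}|\Phi^W(z)+te^{2\pi iz}|\ll\epsilon Y$.
\end{enumerate}
Consequently $\|\Phi\|^2\ll tI$.
\end{lemma}

\begin{proof}
Put $\mathcal F:=t^{(t+1)/4}F$. Note that $(C\log t)^k\ll\epsilon Y$ for any absolute constant $C$.

In (1), the point $\frac{\gamma z}t$ is $\SL_2(\Z)$-equivalent to some $z_1=\frac{az+b}d$ with $ad=t$ and $1\leq a\le\frac t2$. So $v:=\operatorname{Im}(z_1)$ lies in $[\frac yt,\frac{ty}4]$. We use the invariance of $y^{1/4}|\eta(z)|$ together with the bounds $|\eta(z)|\ll e^{-\pi y/12}$ and $|\eta(z_1)|^{-1}\le\exp(\frac{\pi v}{12}+\frac\pi{12v})$. They give
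\[
\mathcal F^\natural\left(\frac{\gamma z}t\right)=t^{\frac14}\frac{y^{t/4}|\eta(z)|^t}{v^{1/4}|\eta(z_1)|}\le e^{O(t)}y^{\frac k2}e^{-\frac{\pi ty}{16}}\le e^{O(t)}.
\]
In particular, $\mathcal F$ vanishes at all cusps of $\Gamma_0(t)$ other than $0$.

For (2), we have $\mathcal F^W(z)=\eta(z)^t/\eta(tz)$. This equals $1-te^{2\pi iz}+O(t^2e^{-4\pi y})$ for $y\ge\log t$, and it is bounded by $e^{O(t)}$ for smaller $y$. Since $y^{k/2}e^{-4\pi y}\le2^{-k/2}Y$, we obtain $y^{k/2}|\mathcal F^W(z)-1+te^{2\pi iz}|\ll\epsilon Y$.

The Eisenstein part of $\mathcal F^W$ is the Eisenstein series attached to $\infty$ on $\Gamma_0(t)$. It and its translates under $\SL_2(\Z)$ are sums of terms $(cz+d)^{-k}$, over distinct coprime pairs $\pm(c,d)$, with coefficients of modulus one. The term with $c=0$ is the constant $1$ in case (2) and is absent in case (1). The other terms contribute at most
\[
\sum_{c\ge1,\,d\in\Z}\left(\frac y{|cz+d|^2}\right)^{\frac k2}\le e^{O(t)}.
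\]
This proves (1) and (2).

The function $\Phi^\natural(\frac zt)$ is invariant under $\Gamma^0(t)$. This group has at least $t$ cosets in $\SL_2(\Z)$. Part (1) applies to all but one of them, and (2) applies to the remaining one. Hence $\|\Phi\|^2\ll\frac1t\cdot t^2I+\epsilon^2Y^2\ll tI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} (2)]
Let $t$ be large, and put $\Psi:=t^{(t+1)/4}h$ with $h$ as in Lemma \ref{lem:bounded}. Then $P_R\Phi=P_R\Psi$ and $\|\Psi\|^2\ll10^\omega tI$. For $f\in\{\Phi,\Psi\}$ we have
\[
P_Rf(\tau)=\sum_{j\ (\mathrm{mod}\ R)}c_jf\left(\tau+\frac{L_0j}R\right),\qquad c_0=\prod_{p\mid R}\frac{p-1}{2p}\ge\left(\frac25\right)^\omega.
\]
Here $|c_j|\le1$, and the evaluation of quadratic Gauss sums gives $|c_j|\le R^{-1/2}$ if $\gcd(j,R)=1$. Let $\beta$ be the coefficient of $e^{2\pi iz}$ in $(P_R\Phi)^W=(P_R\Psi)^W$. We estimate it in two ways.

First use $\Phi$, and compute $\beta$ as a mean value on the line $y=\frac k{4\pi}$. We have
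\[
-\frac1{tz}+\frac{L_0j}R=\frac{\gamma z}t,\qquad\gamma=\begin{pmatrix}L_0jt/R&-1\\1&0\end{pmatrix},
\]
so Lemma \ref{lem:peak} (1) applies to every $j\not\equiv0\pmod R$. Together with part (2), this gives $\beta=-c_0t+O(R\epsilon)$. Thus
\begin{equation}\label{eq:lower}
|\beta|\gg\left(\tfrac25\right)^\omega t.
\end{equation}

Now use $\Psi$. Let $d$ be the denominator of $\frac{L_0j}R$, and choose $\sigma\in\SL_2(\Z)$ with $\sigma\infty=\frac{L_0j}R$. Up to a constant of modulus one, the transform of $\Psi(\tau+\frac{L_0j}R)$ under $W$ is
\[
\nu^{-\frac k2}(\Psi|\sigma)\left(\frac z\nu+x_0\right),\qquad\nu:=\frac{d^2}t,
\]
for some real $x_0$. Its coefficient of $e^{2\pi iz}$ has modulus $\nu^{-k/2}|a_{\Psi|\sigma}(\nu)|$. This vanishes unless $L_0\nu\in\Z$, which forces $d=R$. As $\beta\ne0$, we conclude that $t\mid L_0R^2$ and that only the $j$ coprime to $R$ contribute.

For these $j$ we have $\nu=\frac{R^2}t\le\frac t4$. So the strip $0\le x\le L_0$, $y\ge\frac k{8\pi\nu}$ is covered by a bounded number of fundamental domains for $\SL_2(\Z)$. Parseval's identity on this strip gives
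\[
|a_{\Psi|\sigma}(\nu)|^2\nu^{1-k}I\ll|a_{\Psi|\sigma}(\nu)|^2\int_{\frac k{8\pi\nu}}^\infty y^{k-2}e^{-4\pi\nu y}\,dy\ll\|\Psi\|^2\ll10^\omega tI.
\]
Hence $\nu^{-k/2}|a_{\Psi|\sigma}(\nu)|\ll10^{\omega/2}\frac tR$, and summing over $j$ yields $|\beta|\ll10^{\omega/2}tR^{-1/2}$.

Comparison with \eqref{eq:lower} gives $R\ll63^\omega$. Since $R$ is a product of $\omega$ distinct primes, it is bounded. Therefore $t\le L_0R^2$ is bounded as well.
\end{proof}

\section{Exact identities and Lehmer's question}\label{sec:lehmer}

\subsection{The case $t=6$}
\begin{proof}[Proof of Theorem \ref{thm:lehmer}]
Suppose that $\varphi$ has a vanishing coefficient. By multiplicativity, $a_\varphi(p^j)=0$ for some prime power $p^j$. We have $a_\varphi(2^j)=(-2)^j$, $a_\varphi(3^j)=(-3)^j$, and $a_\varphi(11^j)\equiv a_\varphi(11)^j=12^j\pmod{11}$. So $p\notin\{2,3,11\}$, and there is a progression on which $11\mid n$ and $v_p(24n+35)=2j+1$. On it $b(24n+35)=0$, by Lemma \ref{lem:xi} and \eqref{eq:powers}. Corollary \ref{cor:6} then gives an exact identity.

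Conversely, take an exactly matched pair, and choose $N_0$ with $v_p(24N_0)=v_p(g)$ for all $p\in S$. The operators $T_{p^2}$ with $p\notin S$ commute with the projections and the rescaling in \eqref{eq:sieved}. Since $G_0$ has level $44$, its systems of eigenvalues come from newforms of level dividing $22$. That of $F_0=-\frac1{10}\xi$ comes from a newform of level $6$ or $18$. Strong multiplicity one gives $(\prod_{p\in S}P_p)\xi=0$.

We have $P_2P_3\xi=\xi$. Apply the remaining projections one at a time. Each leaves an eigenform that is unramified at the primes not yet treated. By Lemma \ref{lem:local} and \eqref{eq:powers}, the projection $P_p$ can annihilate such a non-zero eigenform only if, with $j:=\lfloor v_p(g)/2\rfloor\geq1$,
\[
a_\varphi(p^j)=\begin{cases}\pm p\,a_\varphi(p^{j-1})&\text{if $v_p(g)$ is even},\\0&\text{if $v_p(g)$ is odd}.\end{cases}
\]

Parity excludes the first case. Indeed, Jacobi's identity for $\eta^3$ gives
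\[
\varphi(\tau)\equiv\eta(2\tau)^3\eta(6\tau)^3\equiv\sum_{x,y>0\text{ odd}}q^{\frac{x^2+3y^2}4}\pmod 2.
\]
For $p\ge5$, the equation $4p=x^2+3y^2$ has zero or two solutions in positive odd integers. Thus $a_\varphi(p)$ is even, and the Hecke recursion gives $a_\varphi(p^j)\equiv j+1\pmod2$. We conclude that $a_\varphi(p^j)=0$ and $p^3\mid g$ for some $p$.
\end{proof}

\subsection{The case of larger $t$}
A similar obstruction exists for every $t\geq6$ allowed by Theorem \ref{thm:main}.

\begin{proposition}\label{prop:barrier}
Let $t\ge6$ be even or a square, and suppose that no exactly matched progressions exist. Then one of the finitely many systems of Hecke eigenvalues occurring in $F_0$ or $G_0$ is non-zero at every prime $p\nmid6tr$.
\end{proposition}

\begin{proof}
Otherwise, choose for each system a prime $p\nmid6tr$ at which it vanishes. Refine the pair \eqref{eq:pair} so that, at each of these primes, $v_p(N)=v_p(N')$ equals $1$ if $t$ is odd and $3$ if $t$ is even. The Hecke relations then give $a_{F_0}(N)=a_{G_0}(N')=0$. By Proposition \ref{prop:suff}, a further refinement is exactly matched.
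\end{proof}

\end{document}
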